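# Quantum Temporal Superposition with Local Controls: the Limits of Entanglement Harvesting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two particle detectors that each couple to a quantum field at a single instant cannot harvest entanglement. A shared control qubit that superposes the coupling times evades this no-go theorem, but such a qubit can also entangle the detectors by itself. We give each detector its own control and prove that one instantaneous coupling then harvests from the massless scalar vacuum in 3+1 dimensions at every distance. For regions of radius $R$ a distance $L$ apart, the coherence between the detectors approaches the power $1-\theta$ of their noise, where $\theta=\pi^{-1}\arcsin(2R/L)$. No local operation has a better exponent. We also prove that the largest negativity of two probe qubits is $e^{-\Theta(L/R)}$, and that the largest probability of heralding a Bell pair of infidelity $\varepsilon$ is $\varepsilon^{\Theta(L/R)}$. Detectors switched on only once attain both laws.

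---

*Introduction—* Operations in spacelike separated regions cannot influence each other. They can nevertheless leave two probes entangled, because the vacuum on which they act is entangled already [1,2]. When the probes are two-level Unruh–DeWitt (UDW) detectors, this is called entanglement harvesting. A no-go theorem states that it fails if each detector couples to the field at only one instant, whatever its shape and coupling strength [3].

Quantum theory allows that instant to be in superposition. Henderson *et al.* [4] let one qubit control the switching times of both detectors. They found numerically, for particular parameters, that postselecting on this qubit violates the no-go theorem. The idea was extended to superposed trajectories, again with a shared control [5]. This leaves open whether the violation survives without a shared resource, whether it persists at all distances, and how large it can be.

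How much can be harvested is not settled even for ordinary detectors. Reznik, Retzker and Silman [6] used superoscillating switching of duration $T$ to obtain, in perturbation theory, a negativity of at least $e^{-(L/T)^3}$, which they improved numerically to $e^{-(L/T)^2}$. They also showed that local filtering gives nearly perfect Bell pairs. Switching functions have recently been optimized numerically [7].

For the field itself, entanglement is distillable at any distance [8]. In conformal theories the distillable entanglement decays faster than any power [9], and lattice computations indicate an exponential decay of the negativity [10]. Exact results now exist in 1+1 dimensions [11]. We know of no proof of either side of an exponential law in 3+1 dimensions.

In this letter we let each detector have an independent control. We determine the exact exponent with which the no-go theorem can be violated, and prove two-sided exponential laws for the negativity and for Bell-pair extraction. The upper bounds cover all local operations. The lower bounds include all orders in the coupling.

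*Local control of two UDW detectors—* Let $\phi$ be the massless scalar field in 3+1 dimensions, with vacuum vector $\Psi_0$ and vacuum state $\omega$. Party $D=A,B$ acts in the double cone
$$O_D=\{|t|+|\mathbf x-\mathbf x_D|<R\},\qquad L=|\mathbf x_A-\mathbf x_B|>2R .$$
The two cones are strictly spacelike separated. The detectors have the same, arbitrary, gap $\Omega$. Write $\mu(t)=e^{i\Omega t}\sigma_++e^{-i\Omega t}\sigma_-$ and $\Phi_D(t)=\int d^3x\,S(\mathbf x-\mathbf x_D)\phi(t,\mathbf x)$, where $S$ is a compactly supported spatial profile.

A shared control obscures where the entanglement comes from. In the model of Ref. [4], replace the field by the identity. Let both detectors receive a kick of strength $\pi/4$, at $t=0$ in one branch and at $t=\pi/\Omega$ in the other. The two branches produce $(|0\rangle\mp i|1\rangle)^{\otimes2}/2$. Finding the control in $|+\rangle$, which happens with probability $1/2$, leaves the Bell state $(|00\rangle-|11\rangle)/\sqrt2$. So without a field the detectors stay separable if the control is discarded, but they need not if it is measured.

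We therefore use two finite-dimensional controls $C_A$ and $C_B$, with
$$H_I(t)=\sum_{D}\sum_j\lambda_{D,j}\,\delta(t-t_{D,j})\,|j\rangle\langle j|_{C_D}\otimes\mu_D(t)\otimes\Phi_D(t).\tag{1}$$
In every branch each detector is kicked exactly once, inside $O_D$.

Given amplitudes with $\sum_j|a_j|=1$, a party prepares its control and detector in the state $\sum_j|a_j|^{1/2}|j\rangle|e_j\rangle$, where $e_j\in\{0,1\}$. After the interaction it tests the control for the state $\sum_j\bar a_j|a_j|^{-1/2}|j\rangle$. Success is described by the operator
$$K_D=\sum_j a_j\,e^{-i\lambda_j\mu(t_j)\Phi_D(t_j)}\,|e_j\rangle .\tag{2}$$
We call this a *single-kick protocol*. In its deterministic version, a party whose test fails resets its detector to $|0\rangle$. In its heralded version, a run is kept only if both tests succeed. The parties share nothing beforehand, so any final entanglement comes from the field.

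We compare these with arbitrary *local protocols*. Such a protocol is a pair of unital completely positive maps $\Lambda_D$ from the qubit observables into the field algebra of $O_D$. Its output $\rho$ is defined by
$$\mathrm{Tr}[\rho\,(E\otimes E')]=\omega\big(\Lambda_A(E)\Lambda_B(E')\big).\tag{3}$$
This includes any apparatus and any coupling confined to the cones. A *heralded protocol* may also use classical communication and postselection. Its unnormalized output is a sum over outcomes $s$ of terms of the form (3), with completely positive maps obeying $\sum_s\Lambda_{A,s}(\mathbb 1)\Lambda_{B,s}(\mathbb 1)\le\mathbb 1$.

*Entanglement harvesting—* Let $\mathcal M=\langle11|\rho|00\rangle$, and let $P_D$ be the probability that detector $D$ is excited. Separable states obey $|\mathcal M|\le\sqrt{P_AP_B}$, so the no-go theorem imposes this inequality on kicks at definite times. Our first result says how far it can be broken. Define
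$$\theta=\frac1\pi\arcsin\frac{2R}{L}.\tag{4}$$

**Theorem 1.** *(a) Every local protocol obeys*
$$|\mathcal M|\le(P_AP_B)^{(1-\theta)/2}.\tag{5}$$
*(b) For every $\theta'<\theta$ there is a sequence of deterministic single-kick protocols, with the detectors starting in the ground state, such that $P_A,P_B\to0$, $\mathcal M\neq0$ and $|\mathcal M|\ge(P_AP_B)^{(1-\theta')/2}$.*

Thus the no-go theorem fails at every distance, by an unbounded factor, without postselection or communication. The exponent reached with one kick is the best that the field allows.

The mechanism is the following. Interference between the branches of Eq. (2) gives the detector an effective complex switching function. We choose it so that its Cauchy transform is small in the lower half of the complex time plane, which controls the noise. In the upper half plane the transform grows exponentially with the angle subtended by the switching window. The other detector probes it on the line $\mathrm{Re}\,t=L/2$, where the largest such angle is $\pi\theta$.

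The next two results concern the amount of entanglement. In them $c$ and $C$ are positive absolute constants.

**Theorem 2.** *(a) For every $L>2R$, a deterministic single-kick protocol starting in the ground state harvests negativity $\mathcal N\ge e^{-CL/R}$.*

*(b) For $L\ge CR$, every local protocol has $\mathcal N\le e^{-cL/R}$.*

**Theorem 3.** *Let $0<\varepsilon\le1/3$. Consider heralding, with probability $p$, a state whose fidelity with a Bell state is at least $1-\varepsilon$.*

*(a) For every $L>2R$, a single-kick protocol achieves $p\ge\varepsilon^{CL/R}$. Its detectors start in the ground state, and all its kicks have the same strength.*

*(b) If the strength and the initial level may depend on the branch, then for fixed $L$ and $\varepsilon\to0$ single-kick protocols achieve*
$$p\ge\varepsilon^{1/\theta-1+o(1)} .\tag{6}$$

*(c) For $L\ge CR$, every heralded protocol has $p\le\varepsilon^{cL/R}$.*

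In part (a), nothing is superposed except the switching time. The proofs are in the Supplemental Material.

*Discussion—* The violation found in Ref. [4] does not need a shared control, and it can be pushed to an almost perfect Bell pair at any distance. Theorem 2(a) replaces the Gaussian lower bound of Ref. [6] by an exponential, and Theorem 2(b) shows that nothing slower is possible. The superposition of times is essential. If only the strengths are superposed, the interaction is still generated by one product operator and the no-go theorem [3] applies.

Several ingredients are borrowed. Synthesizing an evolution from a postselected superposition of others goes back to Ref. [12], and cancelling Taylor terms in such a superposition is used in Ref. [13]. Suppressing noise with oscillating windows and then filtering is the strategy of Ref. [6]. Our profiles are built from the modular eigenfunctions of an interval, which also underlie the phase-space calculations in Ref. [11].

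The results have limits. We choose the profile and the kick strengths, and the controls have large dimension. Only the exponent in Theorem 1 is determined exactly. The constants $c$ and $C$ do not match, and we do not know whether the exponent in Eq. (6) is optimal among all heralded protocols.

### References

[1] S. J. Summers and R. Werner, Phys. Lett. A **110**, 257 (1985).

[2] A. Valentini, Phys. Lett. A **153**, 321 (1991); B. Reznik, Found. Phys. **33**, 167 (2003).

[3] P. Simidzija and E. Martín-Martínez, Phys. Rev. D **96**, 065008 (2017); P. Simidzija, R. H. Jonsson and E. Martín-Martínez, Phys. Rev. D **97**, 125002 (2018).

[4] L. J. Henderson, A. Belenchia, E. Castro-Ruiz, C. Budroni, M. Zych, Č. Brukner and R. B. Mann, arXiv:2002.06208.

[5] J. Foo, R. B. Mann and M. Zych, arXiv:2101.01912.

[6] B. Reznik, A. Retzker and J. Silman, Phys. Rev. A **71**, 042104 (2005); quant-ph/0310058.

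[7] M. Morote-Balboa and T. R. Perche, arXiv:2604.06303.

[8] R. Verch and R. F. Werner, Rev. Math. Phys. **17**, 545 (2005).

[9] J. Kudler-Flam, V. Narovlansky and N. Sopenko, Phys. Rev. Lett. **135**, 060403 (2025).

[10] S. Marcovitch, A. Retzker, M. B. Plenio and B. Reznik, Phys. Rev. A **80**, 012325 (2009); N. Klco and M. J. Savage, Phys. Rev. D **103**, 065007 (2021) and Phys. Rev. Lett. **127**, 211602 (2021).

[11] M. Arias, M. Huerta, A. Rotaru and E. Tonni, arXiv:2601.04995; J. Pye, A. Hingane and R. H. Jonsson, arXiv:2605.23824 and arXiv:2606.30231; C. Córdova, T. Kim and B. Labbedi, arXiv:2612.18718.

[12] Y. Aharonov, J. Anandan, S. Popescu and L. Vaidman, Phys. Rev. Lett. **64**, 2965 (1990).

[13] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).

[14] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975).

[15] D. Buchholz, C. D'Antoni and R. Longo, Commun. Math. Phys. **270**, 267 (2007); S. Hollands and K. Sanders, *Entanglement Measures and Their Properties in Quantum Field Theory* (Springer, 2018).

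[16] H. Araki, J. Math. Phys. **5**, 1 (1964).

[17] K. P. Seshadreesan, L. Lami and M. M. Wilde, J. Math. Phys. **59**, 072204 (2018).

[18] R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **86**, 3658 (2001).

---

# Supplemental Material

Sections I and II construct the protocols. Sections III and IV prove the upper bounds. The positive constants $c$ and $C$ may change from line to line.

## I. Effective switching functions

The kicks take place in $|t|\le R_0<R$. The profile $S$ is smooth, non-negative and radial, has unit integral, and is supported within a radius smaller than $R-R_0$. In Secs. I and II we set $R_0=1$.

Fix an angle $\gamma\in(0,\pi/2)$ such that $d:=1/\sin\gamma>L/2$. We use two choices.

- **Uniform choice.** Take $R_0=R/2$, a fixed $S$, and $d=L$. Then $L>4$ and $1/\gamma\le L$, and all constants are independent of $L$.
- **Sharp choice.** Take any $\gamma<\pi\theta$, with $R_0$ close enough to $R$. Constants may depend on $L$, $\gamma$ and $S$.

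For a continuous complex function $F$ on $[-1,1]$, put $\Phi_D(F)=\int F(t)\Phi_D(t)\,dt$ and $F^\sharp(t)=\overline{F(-t)}$. Define
$$P(F)=\|\Phi_A(F)\Psi_0\|^2=\|\Phi_B(F^\sharp)\Psi_0\|^2,\qquad M(F,F')=\omega\big(\Phi_A(F)\Phi_B(F'^\sharp)\big),$$
and write $M(F)=M(F,F)$. By Wick's theorem,
$$\big\|\Phi_A(F)\Phi_B(F'^\sharp)\Psi_0-M(F,F')\Psi_0\big\|\le\sqrt{2P(F)P(F')}.\tag{S1}$$

**Lemma 1.** *For each real $n\ge4$ there is a two-dimensional space $V_n$ of continuous functions on which $M$ is positive definite. Every $F\in V_n$ with $M(F)=M_n$ obeys $\|F\|_1\le1$ and $P(F)\le\delta_nM_n$, where*
$$M_n=c\,e^{2n-2\pi(n+3)/\gamma}\le1,\qquad \delta_n=Cn\,e^{-2n}.\tag{S2}$$

*Proof.* We bound $P$ and $M$ in terms of the Cauchy transform $\mathcal C(z)=\int F(t)\,dt/(z-t)$, and then choose $\mathcal C$.

*Noise.* Let $\hat F(k)=\int F e^{ikt}dt$. For $\mathrm{Im}\,z<0$ we have $\mathcal C(z)=i\int_0^\infty\hat F(k)e^{-ikz}dk$. The Fourier transform of $S$ is at most 1 in modulus, so Plancherel's theorem gives
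$$P(F)\le\frac1{4\pi^2}\int_0^\infty k\,|\hat F(k)|^2dk=\frac1{4\pi^3}\int_{\mathrm{Im}\,z<0}|\mathcal C'(z)|^2\,d^2z.\tag{S3}$$

*Correlation.* At spacelike separation the Wightman function is
$$\frac{1}{4\pi^2(r^2-t^2)}=\frac1{8\pi^2}\int_{-\infty}^\infty\frac{e^{-|y|r}}{r}\,e^{yt}\,dy .$$
Averaging $e^{-|y|r}/r$ over a radial profile multiplies it by
$$s(y)=\int d^3x\,S(\mathbf x)\,\frac{\sinh(y|\mathbf x|)}{y|\mathbf x|}\ge1 .$$
With $\ell(y)=\int Fe^{yt}dt$, it follows that
$$M(F)=\frac1{8\pi^2L}\int_{-\infty}^{\infty} e^{-L|y|}\,s(y)^2\,|\ell(y)|^2\,dy .$$
Let $z_\pm=\pm d+i\sqrt{d^2-1}$. Then $\mathcal C(z_\pm)=\pm\int_0^\infty e^{\mp z_\pm y}\ell(\pm y)\,dy$, and the Cauchy–Schwarz inequality gives
$$M(F)\ge\frac{2d-L}{8\pi^2L}\Big(|\mathcal C(z_+)|^2+|\mathcal C(z_-)|^2\Big).\tag{S4}$$

*Choice of $\mathcal C$.* The function
$$w(z)=\frac1\gamma\log\frac{z+1}{z-1}$$
maps the Riemann sphere minus $[-1,1]$ onto the strip $|\mathrm{Im}\,w|<\pi/\gamma$. It sends infinity to $0$ and the lower half plane to $\mathrm{Im}\,w>0$. It sends $z_\pm$ to $w_\pm=\pm b-i$, where $b=\gamma^{-1}\mathrm{artanh}(\sin\gamma)$ satisfies $1\le b\le C$. Set
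$$\mathcal C_\pm=e^{inw}\,(w-w_\mp)\,\frac{\sin^3w}{w^2}.$$
These are entire functions of $w$, and
$$|\mathcal C_\pm|+\frac1n|\partial_w\mathcal C_\pm|\le\frac{C}{1+|w|}\,e^{-n\,\mathrm{Im}\,w+3|\mathrm{Im}\,w|}.\tag{S5}$$

As functions of $z$, they are bounded and vanish at infinity. Their boundary values on both sides of $[-1,1]$ are continuous and vanish at the endpoints. Hence $\mathcal C_\pm$ is the Cauchy transform of the continuous function
$$F_\pm(t)=\frac{\mathcal C_\pm(t-i0)-\mathcal C_\pm(t+i0)}{2\pi i}.$$

Let $V_n$ be the span of $F_+$ and $F_-$, and take $F=u_+F_++u_-F_-$. We have three estimates.

- Equation (S5) gives $\|F\|_1\le Ce^{\pi(n+3)/\gamma}|u|$.
- The last integral in (S3) is conformally invariant, so (S5) gives $P(F)\le Cn^2(n-3)^{-1}|u|^2\le Cn|u|^2$.
- Since $\mathcal C_\pm(z_\mp)=0$ and $|\mathcal C_\pm(z_\pm)|\ge ce^n$, Eq. (S4) gives $M(F)\ge ce^{2n}|u|^2$.

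Eliminating $|u|$ proves the lemma. ∎

## II. Single-kick protocols

Any amplitudes with $\sum_j|a_j|\le1$ can be realized in Eq. (2), by adding two identical branches with opposite amplitudes.

**Lemma 2.** *For each integer $m\ge1$ there is a constant $Z_m>0$ with the following property. For each party, let $|z|\le1$, let $F_0,F_1$ be continuous with $\|F_0\|_1,\|F_1\|_1\le1$, and set*
$$K_D^0=Z_m\big[z|0\rangle+\lambda|0\rangle\Phi_D(F_0)+\lambda|1\rangle\Phi_D(F_1)\big],$$
*where $0<\lambda\le1$ is common to both parties. Then there is a single-kick protocol with*
$$K_D\Psi_0=K_D^0\Psi_0+O(\lambda^{m+1}),\qquad K_AK_B\Psi_0=K_A^0K_B^0\Psi_0+O(\lambda^{m+1})$$
*in norm. The implied constants depend only on $m$ and $S$. If $F_0=0$, the detector starts in the ground state.*

*Proof.* For $k=0,1$, solve the Vandermonde system $\sum_{j=1}^{m+1}r^{(k)}_jj^l=\delta_{kl}$, $0\le l\le m$. Taylor's theorem gives, for all real $x$,
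$$\Big|\sum_jr_j^{(k)}e^{-ijx}-(-ix)^k\Big|\le C|x|^{m+1}.\tag{S6}$$
We apply this to the self-adjoint operator $x=\lambda\mu(t)\Phi_D(t)$, using kicks of strength $j\lambda$.

The term $z|0\rangle$ comes from branches at $t=0$ with initial level $0$ and amplitudes $zr_j^{(0)}$.

For the other terms, divide $[-1,1]$ into cells $I_l$ and pick $t_l\in I_l$. The term $\lambda|e\rangle\Phi_D(F_e)$ comes from branches at the times $t_l$, with initial level $1-e$ and amplitudes
$$i\,r_j^{(1)}\,e^{i(1-2e)\Omega t_l}\int_{I_l}F_e\,dt .$$
The moduli of all these amplitudes sum to at most $Z_m^{-1}:=\sum_j\big(|r^{(0)}_j|+2|r^{(1)}_j|\big)$, whatever the grid. We multiply every amplitude by $Z_m$.

To estimate the error, write
$$K_AK_B-K_A^0K_B^0=(K_A-K_A^0)K_B^0+K_A(K_B-K_B^0),$$
and recall that $K_A$ is a contraction. The operators $\Phi_A(t)$ and $\Phi_B(t')$ commute, and in the vacuum they are Gaussian with a variance that depends only on $S$. By (S6) and the Cauchy–Schwarz inequality, the Taylor remainders contribute $O(\lambda^{m+1})$.

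The remaining error comes from replacing Riemann sums by integrals. It tends to zero as the grid is refined, because $\Phi_D(t)$ is strongly continuous on vectors of bounded particle number. We choose a finite grid for which it is below $\lambda^{m+1}$. ∎

### Deterministic protocols

Take $F\in V_n$ with $M(F)=M_n$. Apply Lemma 2 with $z=1$ and $F_0=0$, using $F_1=F$ for $A$ and $F_1=F^\sharp$ for $B$. A failed test leaves that detector in $|0\rangle$, so it contributes neither to $\mathcal M$ nor to that detector's $P_D$. Therefore
$$\mathcal M=Z_m^4\lambda^2M_n+O(\lambda^{m+1}),\qquad P_D\le2Z_m^2\lambda^2\delta_nM_n+O(\lambda^{2m+2}).\tag{S7}$$

*Proof of Theorem 1(b).* Make the sharp choice, and put $\lambda=e^{-\beta n}$ with $\beta>0$. Fix $m$ so large that $\lambda^{m-1}\le\delta_nM_n$ for large $n$. Then (S2) and (S7) give
$$|\mathcal M|\ge c\,e^{-2n(\pi/\gamma+\beta-1)},\qquad P_D\le Cn\,e^{-2n(\pi/\gamma+\beta)}.$$
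The claimed inequality holds for large $n$ whenever $\theta'(\pi/\gamma+\beta)<1$. This is the case for $\gamma$ near $\pi\theta$ and small $\beta$. ∎

*Proof of Theorem 2(a).* Evaluate the partial transpose of $\rho$ in an equal superposition of $|01\rangle$ and $|10\rangle$ with a suitable phase. This gives $\mathcal N\ge|\mathcal M|-(P_A+P_B)/2$.

Make the uniform choice. Take $m=2$, fix $n$ with $\delta_n\le Z_2^2/8$, and let $\lambda$ be a small constant times $M_n$. Then (S7) gives $\mathcal N\ge cM_n^3\ge e^{-CL}$. ∎

### Heralded protocols

*Proof of Theorem 3(a).* Make the uniform choice. Since $V_n$ is two-dimensional, it contains an $F$ with $M(F)=M_n$ and $\int Fe^{-i\Omega t}dt=0$. The last condition then also holds for $F^\sharp$.

All kicks have strength $\lambda$, and all initial levels are $0$. Party $A$ uses branches at the grid times $t_l$ with amplitudes $\frac i2\int_{I_l}Fe^{-i\Omega t}dt$, which sum to zero. It adds one branch at $t=0$ with amplitude $\frac12\lambda\sqrt{M_n}$. Party $B$ does the same with $F^\sharp$.

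We expand each kick to first order and estimate the remainders as in Lemma 2. The leading term of each $K_D$ is of order $\lambda$ and its remainder is of order $\lambda^2$. For a fine grid,
$$4K_AK_B\Psi_0=\lambda^2\big[\sqrt{M_n}\,|0\rangle+|1\rangle\Phi_A(F)\big]\big[\sqrt{M_n}\,|0\rangle+|1\rangle\Phi_B(F^\sharp)\big]\Psi_0+O(\lambda^3).$$
Take $\lambda=\sqrt{\delta_n}\,M_n$. By (S1) and Lemma 1, the right-hand side is
$$\lambda^2M_n\big[(|00\rangle+|11\rangle)\Psi_0+O(\sqrt{\delta_n})\big].$$
The infidelity is thus $O(\delta_n)$, and $p\ge c\,\delta_n^2M_n^6$. Choosing $n=C\log(1/\varepsilon)$ and using $1/\gamma\le L$ gives $p\ge\varepsilon^{CL}$. ∎

*Proof of Theorem 3(b).* Choose $\gamma$, $\lambda$ and $m$ as in the proof of Theorem 1(b). Pick $F_0,F_1\in V_n$ with $M(F_e,F_{e'})=M_n\delta_{ee'}$. Apply Lemma 2 with $z=0$, using $F_e$ for $A$ and $F_e^\sharp$ for $B$. By (S1),
$$K_AK_B\Psi_0=Z_m^2\lambda^2M_n\big[(|00\rangle+|11\rangle)\Psi_0+O(\delta_n)\big].$$
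The infidelity is $O(n^2e^{-4n})$, while $p\ge c\,e^{-4n(\pi/\gamma+\beta-1)}$. Hence $p\ge\varepsilon^{\pi/\gamma+\beta-1+o(1)}$. Letting $\gamma\to\pi\theta$ and $\beta\to0$ gives Eq. (6). ∎

## III. The largest violation of the no-go theorem

We prove Theorem 1(a). Put $A=\Lambda_A(|0\rangle\langle1|)$ and $B=\Lambda_B(|0\rangle\langle1|)$. These are contractions, and $\mathcal M=\omega(AB)$. The Kadison–Schwarz inequality gives $\|A\Psi_0\|^2\le P_A$ and $\|B\Psi_0\|^2\le P_B$.

Place the cones at $x_1=\pm L/2$, with $O_A$ in the wedge $x_1>|t|$. Let $\Delta_W$ and $J_W$ be the modular operator and conjugation of that wedge. The Bisognano–Wichmann theorem [14] states that $\Delta_W^{-i\eta/2\pi}$ is the boost of rapidity $\eta$, and that the opposite wedge has modular operator $\Delta_W^{-1}$.

We split the correlation with $\Delta_W^{1/4}$, as in nuclearity estimates [15]. Using $A^\dagger\Psi_0=J_W\Delta_W^{1/2}A\Psi_0$, we find
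$$|\mathcal M|\le\|\Delta_W^{1/4}A^\dagger\Psi_0\|\,\|\Delta_W^{-1/4}B\Psi_0\|=\|\Delta_W^{1/4}A\Psi_0\|\,\|\Delta_W^{-1/4}B\Psi_0\|.\tag{S8}$$

The function $g(\eta)=\langle A\Psi_0,\Delta_W^{-i\eta/2\pi}A\Psi_0\rangle$ is bounded and continuous on $0\le\mathrm{Im}\,\eta\le2\pi$, and analytic inside. Let $A_\eta$ be the boosted operator. For real $\eta$,
$$g(\eta)=\omega(A^\dagger A_\eta),\qquad g(\eta+2\pi i)=\omega(A_\eta A^\dagger).$$
The first is bounded in modulus by $P_A$ and the second by $1$.

The tips of $O_A$ lie on one boost orbit, at rapidities $\pm\eta_0/2$ with $\tanh(\eta_0/2)=2R/L$. For $|\eta|\ge\eta_0$ the boosted cone is therefore timelike separated from $O_A$. The field commutator is supported on the light cone, so $A_\eta$ then commutes with $A^\dagger$. It follows that $|g|\le P_A$ on the whole boundary of the strip, except on the segment $[-\eta_0,\eta_0]+2\pi i$.

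The map $\eta\mapsto e^{\eta/2}$ sends the strip to the upper half plane and $i\pi$ to $i$. The harmonic measure of the segment, seen from $i\pi$, is thus
$$\frac1\pi\big(\arctan e^{\eta_0/2}-\arctan e^{-\eta_0/2}\big)=\frac1\pi\arcsin\tanh\frac{\eta_0}2=\theta .$$
The two-constants theorem gives $\|\Delta_W^{1/4}A\Psi_0\|^2=g(i\pi)\le P_A^{1-\theta}$. The same argument applies to $B$, and (S8) yields Eq. (5). ∎

## IV. Upper bounds at large distance

In this section $R=1$, and $L$ exceeds a large absolute constant. We write the correlations between the cones as an average of products of local functionals. We then cancel them by random displacements of the field, and bound the effect of those displacements on probabilities.

### A. A bound on the Euclidean potential

Let $F$ be a complex test function supported in $O_A\cup O_B$. Put $\psi=\phi(F)\Psi_0$ and $\mathsf S\psi=\phi(\bar F)\Psi_0$, and define $N\ge0$ by
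$$e^{2N}\|\psi\|^2=\|\psi\|^2+\|\mathsf S\psi\|^2 .$$
If $\psi=0$, then $\mathsf S\psi=0$ by the Reeh–Schlieder theorem, and the estimates below are trivial.

On Euclidean $\mathbb R^4$, let $G(X)=1/(4\pi^2X\cdot X)$ and $X_D=(0,\mathbf x_D)$. Define
$$H(X)=\int F(t,\mathbf y)\,G\big(X-(it,\mathbf y)\big)\,dt\,d^3y .$$

**Lemma 3.** *If $X$ is at distance at least $r\ge6$ from $X_A$ and from $X_B$, then*
$$|H(X)|\le\frac Cr\,e^{CN/r}\,\|\psi\|.$$

*Proof.* Normalize $\|\psi\|=1$ and fix $X=(X_0,\mathbf x)$. Then $H(X)=h(z_0)$, where $z_0=-iX_0$ and
$$h(z)=\int\frac{F(t,\mathbf y)\,dt\,d^3y}{4\pi^2\,[\,|\mathbf x-\mathbf y|^2-(z-t)^2\,]} .$$
This function vanishes at infinity. It is analytic off the four real intervals $[e_j-1,e_j+1]$ with centres $e_j=\pm|\mathbf x-\mathbf x_D|$. By hypothesis $|z_0-e_j|\ge r$.

In the lower half plane $h(z)=\omega(\phi(z,\mathbf x)\phi(F))$, and in the upper half plane $h(z)=\omega(\phi(F)\phi(z,\mathbf x))$. The Cauchy–Schwarz inequality gives
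$$|h|\le\frac1{|\mathrm{Im}\,z|}\quad(\mathrm{Im}\,z<0),\qquad |h|\le\frac{e^N}{\mathrm{Im}\,z}\quad(\mathrm{Im}\,z>0).\tag{S9}$$

It follows that $|h|\le4e^N$ at distance at least 1 from the intervals. This is immediate if $|\mathrm{Im}\,z|\ge1/4$. Otherwise put $x=\mathrm{Re}\,z$, and apply the maximum principle to $[(z'-x)^2-\frac14]\,h(z')$ on the disc $|z'-x|\le\frac12$. On its boundary the prefactor has modulus $|\mathrm{Im}\,z'|$.

Let $p_j=e_j-3i$ and $z_j=p_j-ir$, so that $|z_0-p_j|\ge r/2$. Consider the small discs $|z-e_j|\le2$ and the large discs $|z-z_j|\le r$. The $j$th large disc is the set where
$$-\mathrm{Im}(z-p_j)\ge\frac{|z-p_j|^2}{2r}.\tag{S10}$$
If $z_0$ lies in a large disc, then $\mathrm{Im}\,z_0\le-r/8$ and (S9) proves the claim.

Otherwise, work on the complement of all eight discs, with
$$k(z)=h(z)\prod_j\Big(\frac{z-p_j}{z-z_j}\Big)^2,\qquad \Pi(z)=\sum_j\Big[\frac{\mathrm{Im}(z-p_j)}{|z-p_j|^2}+\frac1{2r}\Big].$$
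Each ratio in $k$ has modulus at most 2 there. By (S10), each term of the harmonic function $\Pi$ is non-negative.

On the part of the boundary formed by the large circles, (S9) and (S10) give $|k|\le C/r$. On the part formed by the small circles, $|k|\le Ce^N$ and $\Pi\ge1/25$. The maximum principle yields
$$\log|k|\le\log(C/r)+25\,(N+\log r)\,\Pi .$$
At $z_0$ we have $\Pi\le10/r$, and each ratio in $k$ has modulus at least $1/3$. Since $r^{1/r}$ is bounded, the lemma follows. ∎

### B. Decomposition of the correlations

Let $v$ be harmonic, with $|v|\le1$, on the Euclidean ball of radius $L/4$ about $X_A$. Define
$$u_v(F)=\int_{O_A}F(t,\mathbf y)\,v(it,\mathbf y)\,dt\,d^3y .$$
For $6\le r\le L/16$, take a cutoff $\chi$ that equals 1 within distance $r$ of $X_A$ and vanishes beyond $2r$. The function $\varrho=-\nabla^2(\chi v)$ is supported in the shell between these radii, and $\|\varrho\|_1\le Cr^2$.

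The convolution $\varrho*G=\chi v$ equals $v$ near $X_A$ and vanishes near $X_B$. Continuing analytically to the points $(it,\mathbf y)$ gives $u_v(F)=\int\varrho H\,d^4X$. By Lemma 3,
$$|u_v(F)|\le Cr\,e^{CN/r}\,\|\psi\|,\qquad6\le r\le L/16.\tag{S11}$$
The same holds with $A$ and $B$ exchanged.

For real test functions $f$ in $O_A$ and $g$ in $O_B$, the correlation $W(f,g)=\omega(\phi(f)\phi(g))$ is real. Its kernel is $G(X-Y)$ continued to imaginary Euclidean times.

Poisson's formula writes $G(X-Y)$ as the average of $\mathcal P(X,Z)\,G(Z-Y)$ over the sphere $|Z-X_A|=L/2$, where $\mathcal P$ is the Poisson kernel. On the balls of radius $L/4$ about $X_A$ and $X_B$ respectively, the two factors are harmonic and are bounded by $C$ and $C/L^2$. We split each factor into parts even and odd in Euclidean time, which give real and imaginary functionals respectively. Taking the real part, we obtain
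$$W(f,g)=\frac{C_0}{L^2}\int ds\;\alpha_s(f)\,\beta_s(g).\tag{S12}$$
Here $ds$ is a probability measure and $C_0$ is an absolute constant. The functionals $\alpha_s$ and $\beta_s$ are real on real test functions and obey (S11). The first depends only on the part of its argument in $O_A$, and the second only on the part in $O_B$.

We now put (S11) in spectral form. Let $\mathcal K$ be the closure of the vectors $\phi(f)\Psi_0$ with $f$ real and supported in $O_A\cup O_B$. By the Reeh–Schlieder theorem, $\mathsf S$ is densely defined and closable on the one-particle space. Write its closure as $\mathsf S=J\Delta^{1/2}$, and put $x=\log\Delta$. Then $\mathsf S\,m(x)=\bar m(-x)\,\mathsf S$ for bounded functions $m$.

The operator $x$ has no kernel, because the local algebra is a factor [16]. Concretely, a vector in the kernel would have Cauchy data supported on the two bounding spheres, which is impossible at finite one-particle norm.

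Call a linear functional $u$ *admissible* if it is continuous in the graph norm of $\mathsf S$ and real on $\mathcal K$. We write $u(\psi)=\langle\xi,\psi\rangle$, where $\xi$ has finite norm on each bounded spectral interval of $x$. Let $\nu$ be the spectral measure of $\xi$. Reality means $u(\mathsf S\psi)=\overline{u(\psi)}$, which implies
$$d\nu(-x)=e^{-x}\,d\nu(x).\tag{S13}$$

Taking $r=L/16$ in (S11) shows that $\alpha_s$ and $\beta_s$ are admissible, and (S11) extends to the whole domain of $\mathsf S$. On the spectral subspace $x\le y$, with $y\ge1$, we have $N\le y$. Choosing $r=\min(6y,L/16)$ shows that the measures of $\alpha_s$ and $\beta_s$ obey
$$\nu\big((-\infty,y]\big)\le Cy^2e^{C_1y/L},\qquad y\ge1,\tag{S14}$$
with an absolute constant $C_1$.

### C. Probabilities in displaced states

Let $\mathfrak A$ be the $C^*$-algebra generated by the operators $e^{i\phi(f)}$, with $f$ real and supported in $O_A\cup O_B$. For admissible $u$, let $\omega_u$ be the vacuum composed with the automorphism $\phi(f)\mapsto\phi(f)+u(f)$. The next lemma is a field-theoretic counterpart of Rényi-divergence formulas for Gaussian states [17]. We prove it directly.

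**Lemma 4.** *For $0<\kappa<1$ and every $E\in\mathfrak A$ with $0\le E\le\mathbb 1$,*
$$\omega_u(E)\le e^{q(u)}\,\omega(E)^{1-\kappa},\qquad\omega(E)\le e^{q(u)}\,\omega_u(E)^{1-\kappa},$$
*where*
$$q(u)=\int_{x>0}\frac{1-e^{-(1-\kappa)x}}{e^{\kappa x}-1}\,d\nu(x).$$

*Proof.* The second inequality follows from the first, applied to $-u$ and to the displaced $E$.

For the first, we may assume that $\nu$ is supported in $1/n\le|x|\le n$. Indeed, such truncations of $u$ converge pointwise on $\mathcal K$ and do not increase $q$.

The Weyl operator $V(v)=e^{i[a(v)+a^\dagger(v)]}$ displaces $\phi(f)$ by $2\,\mathrm{Im}\langle v,\psi\rangle$, where $\psi=\phi(f)\Psi_0$. For $v=m(x)\xi$, the reality of $u$ turns this displacement into
$$-i\,u\big([\bar m(x)-m(-x)]\,\psi\big).$$
Consider the analytic family
$$v_z=\frac{i\,e^{izx}}{2\sinh(\kappa x/2)}\,\xi,\qquad0\le\mathrm{Im}\,z\le\tfrac12 .$$
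For real $z$ the displacement vanishes, so $V(v_z)$ commutes with $\mathfrak A$. For $z=i\kappa/2$ the displacement is exactly $u$. By (S13), $\|v_z\|=\|v_0\|$ on both boundary lines.

The vector
$$E^{1/2}e^{ia^\dagger(v_z)}\Psi_0=e^{\|v_z\|^2/2}\,E^{1/2}\,V(v_z)\Psi_0$$
is bounded and analytic in the strip. Its squared norm is $e^{\|v_0\|^2}\omega(E)$ on the lower line and at most $e^{\|v_0\|^2}$ on the upper line. The three-lines theorem gives
$$e^{\|v_{i\kappa/2}\|^2}\,\omega_u(E)\le e^{\|v_0\|^2}\,\omega(E)^{1-\kappa}.$$
Finally, folding the negative half line onto the positive one with (S13),
$$\|v_0\|^2-\|v_{i\kappa/2}\|^2=\int_{x>0}\frac{(1-e^{-\kappa x})(1-e^{-(1-\kappa)x})}{4\sinh^2(\kappa x/2)}\,d\nu=q(u).\qquad∎$$

### D. Proof of Theorem 3(c)

Take $\kappa=C_2/L\le1/8$, where $C_2\ge8C_1$ is a constant to be fixed. We first estimate $q$ for the functionals in (S12), using (S14).

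The range $0<x\le1$ contributes at most $C/\kappa$. For $y=2,4,8,\dots$, the range $y/2<x\le y$ contributes at most
$$\frac{Cy^2e^{\kappa y/8}}{e^{\kappa y/2}-1}\le\frac{Cy}{\kappa}\,e^{-\kappa y/8}.$$
Summing over $y$ gives $q(\alpha_s),\,q(\beta_s)\le C/\kappa^2$.

The admissible functionals with finite $q$ form a real Hilbert space with norm $\sqrt q$. Let $u$ be a centred Gaussian random element of this space, with the trace-class covariance
$$\frac{C_0}{L^2}\int ds\,(\alpha_s-\beta_s)^{\otimes2}.$$
Then $\mathbb E\,q(u)\le C/(\kappa L)^2$. We fix $C_2$ so that $\mathbb E\,q(u)\le1/20$. Diagonalizing the covariance gives $\mathbb E\,e^{q(u)}\le(1-2\,\mathbb E\,q)^{-1/2}<1.06$.

Let $\sigma=\mathbb E\,\omega_u$. This state is Gaussian. By (S12), the added covariance cancels every correlation between $O_A$ and $O_B$, so $\sigma$ is a product state. Averaging Lemma 4, with Jensen's inequality for the second bound, gives
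$$\sigma(E)\le1.06\,\omega(E)^{1-\kappa},\qquad\omega(E)\le1.06\,\sigma(E)^{1-\kappa}.\tag{S15}$$

The first bound makes $\sigma$ strongly continuous on the unit ball of $\mathfrak A$. By Kaplansky's density theorem, $\sigma$ extends to a normal product state on the von Neumann algebra of the two cones, and (S15) extends with it.

Now take any heralded protocol. Let $E_+$ be the field effect for the event "accepted, and the output passes a projective test for the Bell state". Let $E_-$ be the effect for "accepted, and the output fails the test". In the vacuum,
$$\omega(E_+)\ge\tfrac23\,p,\qquad\omega(E_-)\le\varepsilon p .$$
In the product state $\sigma$ the output is separable, so its Bell fidelity is at most $1/2$. That is, $\sigma(E_+)\le\sigma(E_-)$. Using (S15) twice,
$$\tfrac23\,p\le1.06\,\sigma(E_-)^{1-\kappa}\le1.06^2\,(\varepsilon p)^{1-2\kappa}.$$
Since $\frac32\cdot1.06^2<\sqrt3\le\varepsilon^{-1/2}$, we get $p^{2\kappa}\le\varepsilon^{1/2-2\kappa}\le\varepsilon^{1/4}$. Hence $p\le\varepsilon^{L/(8C_2)}$. ∎

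### E. Proof of Theorem 2(b)

We show that the vacuum on the two cones is exponentially close to a separable state.

Repeat the spectral construction of Sec. IV B for $O_A$ alone, with real subspace $\mathcal K_A$. The bound (S14) still holds for each $\alpha=\alpha_s$. Let $y_0=c_0L$, with $c_0$ a small constant. Split $\alpha=\alpha^<+\alpha^>$ according to $|x|\le y_0$ or $|x|>y_0$. Both parts are real, and (S14) gives
$$|\alpha^<(\psi)|\le Cy_0\|\psi\|\quad\text{for all complex }\psi.\tag{S16}$$

A vector $\psi\in\mathcal K_A$ satisfies $\mathsf S\psi=\psi$, so its component in $x>y$ has norm at most $e^{-y/2}\|\psi\|$. Summing (S14) over dyadic ranges, and using reality for the negative range, gives
$$|\alpha(\psi)|\le C\|\psi\|,\qquad|\alpha^>(\psi)|\le Ce^{-y_0/4}\|\psi\|\qquad(\psi\in\mathcal K_A).\tag{S17}$$
We split $\beta$ in the same way.

By (S12) and (S17), $|\langle\psi_A,\psi_B\rangle|\le CL^{-2}\|\psi_A\|\|\psi_B\|$ for $\psi_D\in\mathcal K_D$. Hence $\|\psi_D\|\le2\|\psi_A+\psi_B\|$, and the bounds (S17) hold on all of $\mathcal K$.

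A bounded real functional $u$ on $\mathcal K$ has the form $2\,\mathrm{Re}\langle w,\cdot\rangle$ with $\|w\|=\|u\|/2$. The state $\omega_u$ is then the coherent state with amplitude $w$, so $\|\omega_u-\omega\|\le\|u\|$.

Put $\tau=e^{y_0/8}$, and let $u$ be centred Gaussian with covariance
$$\frac{C_0}{L^2}\int ds\,\Big[(\tau\alpha_s^>-\tau^{-1}\beta_s)^{\otimes2}+(\tau^{-1}\alpha_s^<-\tau\beta_s^>)^{\otimes2}\Big].$$
By (S17), the normal Gaussian state $\sigma'=\mathbb E\,\omega_u$ obeys $\|\sigma'-\omega\|\le Ce^{-y_0/8}$. Its local two-point functions dominate those of the vacuum. Its correlation between the cones is $C_0L^{-2}\int ds\,\alpha_s^<(f)\,\beta_s^<(g)$.

Following the Gaussian separability criterion of Ref. [18], subtract from the two-point function of $\sigma'$ the classical covariance
$$\frac{C_0}{L^2}\int ds\,(\alpha_s^<+\beta_s^<)^{\otimes2}.$$
This removes the correlation between the cones. By (S16), what remains on each cone is at least $(1-Cc_0^2)\,W$ as a Hermitian form. For small $c_0$ it is non-negative, so it defines a state. Thus $\sigma'$ is a random displacement of a product state, and is separable on $\mathfrak A$.

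By Kaplansky's theorem, the maps $\Lambda_D$ are bounded strong limits of completely positive maps into the local $C^*$-algebras. A local protocol applied to $\sigma'$ therefore has an output with positive partial transpose. Its output on the vacuum differs from this by at most $Ce^{-y_0/8}$ in trace norm. Hence $\mathcal N\le Ce^{-c_0L/8}\le e^{-cL}$ for large $L$. ∎
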